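\documentclass[12pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\def\R{\mathbb R}
\def\cS{\mathcal S}
\def\cL{\mathcal L}
\def\cG{\mathcal G}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\pxi{\langle \xi \rangle}
\def\px{\langle x \rangle}
\def\der{\partial_{\xi}^{\alpha}\partial_{x}^{\beta}}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\title{Sharp weighted estimates for $p$-evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs of weighted Sobolev spaces between which the Cauchy problem for a linear $p$-evolution equation with SG symbols is well posed, in any space dimension and with the endpoints included. The criterion is an inequality along the bicharacteristics. It requires no decay of the lower order terms if $p<3$. For $p\geq3$ it holds under a decay assumption whose exponent is optimal. For every $p>1$ and with no decay assumption, we characterize well-posedness in $\cS$ and $\cS'$, and also well-posedness with no loss of derivatives and a finite loss of decay.
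\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
Pu(t,x)=f(t,x) & (t,x)\in[t_0,T]\times\R^d,\\
u(t_0,x)=g(x) & x\in\R^d,
\end{cases}
\end{equation}
where $0\leq t_0<T$ and
\begin{equation}\label{op}
P=D_t+a_p(t,D_x)+a(t,x,D_x),\qquad D=-i\partial .
\end{equation}
The symbol $a_p$ is real and has order $p>1$, while $a$ is complex and of lower order. Schr\"odinger-type operators ($p=2$) and linearized KdV operators ($p=3$) are the standard examples of such $p$-evolution operators.

The imaginary part of $a$ can destroy well-posedness. For $p=2$, Mizohata \cite{Mi} and Ichinose \cite{I} showed that its integrals along straight lines must be bounded for well-posedness in $L^2$, and can grow at most logarithmically for well-posedness in $H^\infty$. A necessary condition for all integers $p\ge2$ and $d=1$ is proved in \cite{ABZn}. Sufficient conditions for $H^\infty$ well-posedness are usually pointwise decay conditions: see \cite{Doi,KB} for $p=2$, \cite{CC} for $p=3$, and \cite{AB,ABZ} for general $p$ and $d=1$. Smoothing estimates under decay conditions are obtained in \cite{AAC,Ch}.

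To follow also the behavior of the solution for $|x|\to\infty$, one uses the spaces $H_s=H_{s_1,s_2}$, $s=(s_1,s_2)\in\R^2$, whose norm and weight are
\[
\|u\|_s=\|\px^{s_2}\langle D\rangle^{s_1}u\|_{L^2},\qquad w_s(x,\xi)=\pxi^{s_1}\px^{s_2}.
\]
Their intersection is $\cS$ and their union is $\cS'$. The matching symbol classes $SG^{m_1,m_2}$ are defined by the estimates $|\der a|\leq C_{\alpha\beta}\pxi^{m_1-|\alpha|}\px^{m_2-|\beta|}$, see \cite{Co}. The closest work to ours is that of Ascanelli and Cappiello \cite{AC}. They take $d=1$, an integer $p\geq2$ and $a_p\in C([0,T];SG^{p,0})$, and they assume
\begin{equation}\label{AC}
|\partial_\xi a_p|\geq C_p|\xi|^{p-1}\ \text{ for }|\xi|\gg1,\qquad
a=\sum_{j=0}^{p-1}a_j,\quad a_j\in C([0,T];SG^{j,-j/(p-1)}).
\end{equation}
Their main theorem states that \eqref{CP} is well posed in $\cS$ and $\cS'$, and that for some $\sigma>0$ data in $H_{s_1,s_2}$ give a solution in $H_{s_1,s_2-\sigma}$. Thus decay is lost and regularity is not. This line of research has been continued for semilinear equations \cite{ACs} and for exponential weights \cite{ACg,ACR,CM}. To our knowledge, no necessary and sufficient condition was available for the estimates in $H_{s_1,s_2}$ or for well-posedness in $\cS$.

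\medskip

We give such conditions for any $d\geq1$ and any real $p>1$. We always assume that $a_p\in C([0,T];SG^{p,0})$ is real and independent of $x$, and that
\begin{equation}\label{H1}
\omega(\xi)\cdot\nabla_\xi a_p(t,\xi)\geq C_p|\xi|^{p-1},\qquad t\in[0,T],\ |\xi|\gg1,
\end{equation}
for some $C_p>0$ and some real vector $\omega(\xi)$ with components in $SG^{0,0}$. For $d=1$ this is the condition on $a_p$ in \eqref{AC}. For $d\ge2$ it follows from $|\nabla_\xi a_p|\geq c|\xi|^{p-1}$, $|\xi|\gg1$, if $a_p$ does not depend on $t$ or if $T$ is small.

We say that \eqref{CP} is \emph{well posed from $H_s$ to $H_r$} if for all $t_0$, $g\in H_s$ and $f\in C([t_0,T];H_s)$ it has a unique solution $u\in C([t_0,T];H_r)$, and
\begin{equation}\label{E}
\|u(t)\|_r^2\leq C\Big(\|g\|_s^2+\int_{t_0}^t\|f(\tau)\|_s^2\,d\tau\Big),\qquad t_0\leq t\leq T,
\end{equation}
with $C$ independent of $t_0,t,f,g$. It is \emph{well posed in $\cS$} if for every $r$ this holds with some $s$. It is \emph{well posed in $\cS'$} if for every $s$ this holds with some $r$. We write $U(t,t_0)g$ for the solution with $f=0$.

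A \emph{ray} is a solution $\gamma(t)=(x(t),\xi(t))$ of $\dot x=\nabla_\xi q$, $\dot\xi=-\nabla_xq$, where $q=a_p+\Re a$. For $0\le t_0\leq t_1\le T$ we set
\[
B_\gamma(t_0,t_1)=\int_{t_0}^{t_1}\Im a(t,\gamma(t))\,dt,\qquad
\cG_{s,r}(t_0,t_1)=\sup_\gamma\ e^{B_\gamma(t_0,t_1)}\,\frac{w_r(\gamma(t_1))}{w_s(\gamma(t_0))}.
\]
We can now state our main theorem.

\begin{Th}\label{main}
Assume \eqref{H1}, let $a\in C([0,T];SG^{p-1,0})$, and suppose that for some $\kappa\in[0,2)$ and all $\alpha,\beta$
\begin{equation}\label{H3}
|\der\Im a(t,x,\xi)|\leq C_{\alpha\beta}\Big(1+\frac{\pxi^{p-1}}{\px}\Big)\pxi^{\kappa-|\alpha|}\px^{-|\beta|}.
\end{equation}
Let $s,r\in\R^2$. Then \eqref{CP} is well posed from $H_s$ to $H_r$ if and only if
\begin{equation}\label{crit}
\sup_{0\leq t_0\leq t_1\leq T}\cG_{s,r}(t_0,t_1)<\infty .
\end{equation}
If \eqref{crit} holds for one pair of indices, then for every pair $s,r$ there is $C$ such that
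\begin{equation}\label{two}
C^{-1}\big(1+\cG_{s,r}(t_0,t_1)\big)\leq1+\|U(t_1,t_0)\|_{H_s\to H_r}\leq C\big(1+\cG_{s,r}(t_0,t_1)\big)
\end{equation}
for all $t_0\leq t_1$, the value $+\infty$ being allowed.
\end{Th}

Condition \eqref{H3} is automatic if $p<3$, and \eqref{AC} implies it with $\kappa=0$. For $a=\sum_{j\le p-1} a_j$ it holds if each $\Im a_j$ is bounded in $SG^{j,-\mu_j}$ with $\mu_j\geq0$ and $\mu_j>(j-2)/(p-1)$. One would like to drop \eqref{H3} for $p\ge3$ too. This is impossible, already for $\kappa=2$, and the failure can be caused by a term of arbitrarily negative order.

\begin{Prop}\label{counter}
Let $p\geq3$, $d=1$, $T=3$, $n>0$, and assume \eqref{H1}. There are real symbols $b_0\in C([0,T];SG^{2,0})$ and $b_1\in C([0,T];SG^{-n,-n})$, and indices $s,r$, with the following properties. Condition \eqref{crit} holds both for $a=ib_0$ and for $a=i(b_0+b_1)$. Problem \eqref{CP} is well posed from $H_s$ to $H_r$ in the first case and not in the second.
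\end{Prop}

The two qualitative conclusions of \cite{AC} can nevertheless be characterized for every $p$ without any decay assumption. The symbol $a$ may even grow in $x$.

\begin{Th}\label{thS}
Assume \eqref{H1} and, for some $\epsilon>0$,
\begin{equation}\label{H2}
a\in C([0,T];SG^{p-\epsilon,0})+C([0,T];SG^{1,1-\epsilon}).
\end{equation}
Then the following conditions are equivalent:
\begin{itemize}
\item[(i)] \eqref{CP} is well posed in $\cS$;
\item[(ii)] \eqref{CP} is well posed in $\cS'$;
\item[(iii)] \eqref{CP} is well posed from some $H_s$ to some $H_r$;
\item[(iv)] there is $M$ such that, for all rays and all $t_0\leq t_1$,
\begin{equation}\label{ray}
B_\gamma(t_0,t_1)\leq M\log(2+|x(t_0)|+|\xi(t_0)|).
\end{equation}
\end{itemize}
Moreover, let $\delta\geq0$ and $s_1\in\R$. Then \eqref{CP} is well posed from $H_{s_1,\sigma}$ to $H_{s_1-\delta,-\sigma}$ for some $\sigma$ if and only if there is $M$ such that, for all rays and all $t_0\leq t_1$,
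\begin{equation}\label{ray2}
B_\gamma(t_0,t_1)\leq\delta\log\langle\xi(t_0)\rangle+M\log(2+|x(t_0)|+|x(t_1)|).
\end{equation}
\end{Th}

Under the assumptions of \cite{AC} we obtain an explicit and optimal range of indices. We write $y_+=\max\{y,0\}$.

\begin{Cor}\label{cor}
Let $d=1$, assume \eqref{AC}, and choose $\mu\geq0$ such that
\begin{equation}\label{mu}
\Im a_{p-1}(t,x,\xi)\leq\mu\,|\partial_\xi a_p(t,\xi)|\,\px^{-1},\qquad|\xi|\gg1 .
\end{equation}
Then \eqref{CP} is well posed from $H_s$ to $H_r$ whenever
\begin{equation}\label{range}
r_2\leq s_2,\qquad s_1-r_1\geq(p-1)\big[(\mu-s_2)_++(\mu+r_2)_+\big].
\end{equation}
If equality holds in \eqref{mu}, then \eqref{range} is also necessary.
\end{Cor}

\begin{Rem}\label{remAC}
In the extremal case of Corollary \ref{cor} one can take $r_1=s_1$ exactly when $s_2\geq\mu$ and $r_2\leq-\mu$. So the optimal loss of decay is $2\mu$, and it is attained only for $s_2=\mu$.

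In particular, the estimate of \cite[Theorem 1.2]{AC} needs a correction. It is stated there with one $\sigma$ for all $s_2$, whereas $\sigma$ must depend on $s_2$. For $P=D_t+D_x^2$ and $g=e^{i\lambda x-x^2}$, the norm $\|g\|_{0,s_2}$ does not depend on $\lambda$, while $\|u(T)\|_{0,s_2-\sigma}$ is comparable to $\lambda^{s_2-\sigma}$ as $\lambda\to\infty$. The reason is that conjugating $a_p(t,D)$ by $\px^{s_2}$ produces a term in $SG^{p-1,-1}$, which is as strong as $a_{p-1}$. The well-posedness in $\cS$ and $\cS'$ stated in \cite{AC} is correct, and it is contained in Corollary \ref{cor}.
\end{Rem}

\begin{Rem}
As in \cite{AC}, the principal part does not depend on $x$. Our results do not contain those of \cite{ABZ,ABZn,I}, where the derivatives of the coefficients need not satisfy SG estimates. The example in Proposition \ref{counter} is pseudo-differential, and we do not know whether there is a differential one.
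\end{Rem}

\begin{Rem}
We use neither repeated conjugations nor the sharp G{\aa}rding inequality. We build Lipschitz weights by maximizing along rays, and we regularize them so that the derivative of the energy has an elliptic symbol. Several ingredients are classical. The escape function of Lemma \ref{escape} is a variant of those in \cite{AC,Doi,KB}. Testing on wave packets goes back to \cite{I,Mi}. The splitting into incoming and outgoing regions comes from scattering theory, and its role in the exchange between decay and regularity is known from \cite{CKS}. Rough weights defined by a running maximum are used in the theory of local solvability, see \cite{De,Le}.
\end{Rem}

\section{Preliminaries}

This section contains the estimates on the rays, the calculus, and the two energy inequalities used in all the proofs. We assume \eqref{H1} and \eqref{H2}. Symbol estimates are uniform in $t$, and $F\asymp F'$ means that $F/F'$ lies between two positive constants. For $k\in\R$ we write $H_k$, $\|\cdot\|_k$, $w_k$ when both indices equal $k$.

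\subsection{Symbols and rays}

Put $X=(x,\xi)$, $b=\Im a$, $p'=p/(p-1)$ and
\[
\rho=\px+\pxi^{p-1},\qquad\nu=\frac\rho\px,\qquad h=\frac1{\px\pxi},\qquad
G_0=\frac{|dx|^2}{\px^2}+\frac{|d\xi|^2}{\pxi^2}.
\]
Thus $\rho\geq2$, $1\leq\nu\leq\rho$ and $\nu/h\leq\rho^{p'}$. We use H\"ormander's classes $S(m,G)$, see \cite[Chapter XVIII]{Ho}. The $G_0$-norm of a vector $V$ at $X$ is denoted by $|V|_X$. The corresponding norms of derivatives in $X$ are denoted by $|\nabla F|_0$ and $|\nabla^2F|_0$; if $F$ takes values in phase space, these are measured at the point $F(X)$.

By \eqref{H2} we can fix $\varepsilon\in(0,1)$ such that $\rho^\varepsilon\leq C/h$ and
\begin{equation}\label{classes}
q\in S(\nu/h,G_0),\qquad a\in S(\rho^{-\varepsilon}\nu/h,G_0).
\end{equation}
In the Weyl quantization,
\begin{equation}\label{weyl}
iP=\partial_t+(iq-b+a')^w,\qquad a'\in S(\rho^{-\varepsilon}\nu,G_0),
\end{equation}
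and the spatial part maps $H_{k+p}$ to $H_k$, continuously in $t$. Our arguments apply to every operator of this form. The form is preserved if we take the adjoint and replace $t$ by $T-t$. Then $q,b,\omega$ become $-q,b,-\omega$, the rays are run backwards, and the integrals of $b$ do not change. We call this \emph{time reversal}.

We work with two choices of auxiliary weights:
\begin{itemize}
\item[(I)] for Theorem \ref{thS}, $N_1^2=N_2^2=C\rho^{-\varepsilon}/h$, with $C$ so large that $N_1\geq1$;
\item[(II)] for Theorem \ref{main}, $N_1^2=2\px\pxi^\kappa/(\px+\pxi^\kappa)$ and $N_2^2=2\pxi^\kappa$.
\end{itemize}
In both cases $1\leq N_1\leq N_2$ and $N_i\in S(N_i,G_0)$, and we can fix $\eta\in(0,\varepsilon/7]$ with
\begin{equation}\label{N}
b\in S(N_1^2\nu,G_0),\qquad N_1N_2h\leq C\rho^{-7\eta}.
\end{equation}
In case (II) the first property follows from \eqref{H3} and $\pxi^{p-1}\leq\px\nu$. The second follows from $N_1N_2h\leq2\px^{-1/2}\pxi^{\kappa/2-1}$ and $\kappa<2$. We set
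\[
|\nabla F|_*=\frac{\px}{N_1}|\nabla_xF|+\frac{\pxi}{N_2}|\nabla_\xi F|,\qquad E=1+\rho^{-\eta}\nu .
\]
Let $H=\nabla_\xi q\cdot\nabla_x-\nabla_xq\cdot\nabla_\xi$, and let $\cL=\partial_t+H$ be the derivative along the rays. By \eqref{classes},
\begin{equation}\label{logs}
|H\log\px|\leq C\nu,\qquad|H\log\pxi|+|H\log\rho|+\rho^{-\varepsilon}\nu\log\rho\leq CE .
\end{equation}

Multiplying $\omega$ by a constant, we may assume $\omega\cdot\nabla_\xi a_p\geq3|\nabla_\xi a_p|+\pxi^{p-1}$ for large $|\xi|$. Put $z=x\cdot\omega(\xi)$ and $\vartheta=z/\px$. Then
\begin{equation}\label{Hz}
Hz\geq3|H\px|+\pxi^{p-1}-C\rho^{1-\varepsilon}.
\end{equation}
Since $\px H\vartheta=Hz-\vartheta H\px$, it follows that
\begin{equation}\label{Htheta}
H\vartheta\geq\nu-1-C\rho^{-\varepsilon}\nu\geq-C\rho^{-\varepsilon}\nu\qquad\text{where }|\vartheta|\leq1 .
\end{equation}
Fix a smooth odd nondecreasing function $\theta$ with $\theta(y)=y$ for $|y|\leq1/2$ and $\theta(y)=1$ for $y\geq1$.

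\begin{Lemma}\label{escape}
There is a smooth real function $\Lambda(t,X)$ such that
\[
\cL\Lambda\geq\nu,\qquad|\Lambda|+|\partial_t\Lambda|+|\nabla\Lambda|_0\leq C\log(2\px).
\]
The function $\Lambda'=2\rho^{-\eta/2}\Lambda$ is bounded, and $\cL\Lambda'\geq\rho^{-\eta/2}\nu-C$. Every ray exists on $[0,T]$, the functions $\rho$ and $\pxi$ vary on it by uniformly bounded factors, and
\begin{equation}\label{length}
\int_{t_0}^{t_1}\nu(\gamma(t))\,dt\leq C\log(2+|x(t_0)|+|x(t_1)|)\leq C'\log\rho(\gamma(t_0)).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Lambda_0=\theta(\vartheta)\log(2+z^2)$. Then $H\Lambda_0=\alpha_1H\vartheta+\alpha_2Hz/\px$, where
\[
\alpha_1=\theta'(\vartheta)\log(2+z^2)\geq0,\qquad\alpha_2=\frac{2z\,\theta(\vartheta)\px}{2+z^2}\geq0 .
\]
As $|\theta(\vartheta)|\leq C|z|/\px$, the function $\alpha_2$ is bounded. Hence $|\Lambda_0|+|\nabla\Lambda_0|_0\leq C\log(2\px)$. Moreover $\alpha_1\geq\log2$ if $|\vartheta|\leq1/2$, and $\alpha_2\geq c>0$ otherwise. By \eqref{Hz} and \eqref{Htheta},
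\[
H\Lambda_0\geq c(\nu-1)-C\rho^{-\varepsilon}\nu\log\rho\geq c\nu/2-C' .
\]
So $\Lambda=2(\Lambda_0+C't)/c$ has the required properties. The inequality for $\Lambda'$ follows from \eqref{logs}. Integrating it shows that $\int E\,dt$ is uniformly bounded on rays. By \eqref{logs}, $\log\rho$ and $\log\pxi$ have bounded oscillation on every ray, and so the rays exist on $[0,T]$. Integrating $\cL\Lambda\geq\nu$ gives \eqref{length}.
\end{proof}

In particular, \eqref{ray} says that $B_\gamma(t_0,t_1)\leq C\log\rho$, where $\rho$ may be evaluated at any point of $\gamma$.

Let $\chi_{\tau,t}(X)$ be the position at time $\tau$ of the ray which passes through $X$ at time $t$. Let $B_{t,\tau}(X)$ and $\ell_{t,\tau}(X)$ be the integrals of $b$ and of $\nu$ along this ray, from $\min\{t,\tau\}$ to $\max\{t,\tau\}$. We call $\ell_{t,\tau}(X)$ the \emph{length} of this segment.

\begin{Lemma}\label{flow}
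There is $C_0\geq2$ with the following property. Let $\ell=\ell_{t,\tau}(X)$ and $Q=C_0e^{C_0\ell}$. On the ball $|Y-X|_X\leq1/Q$ we have $\ell_{t,\tau}\leq\ell+1$ and
\[
|\nabla\chi_{\tau,t}|_0+|\nabla\ell_{t,\tau}|_0\leq Q,\qquad N_1\circ\chi_{\tau,t}\leq QN_1(X),\qquad|\nabla^2B_{t,\tau}|_0\leq QN_1(X)^2 .
\]
If $K\geq1$, $B_{t,\tau}\leq K$ on this ball and $B_{t,\tau}(X)\geq-K$, then
\begin{equation}\label{glaeser}
|\nabla B_{t,\tau}(X)|_0\leq CKQN_1(X).
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{classes}, the field $H$ and its derivatives $H'$, $H''$ have $G_0$-norms at most $C\nu$. Along a ray, the norm $|\cdot|_{\gamma(t)}$ and the weight $N_1$ have logarithmic derivatives $O(\nu)$. The first and second variations of the ray solve $\dot V=H'V$ and $\dot W=H'W+H''(V,V)$. For a unit initial vector, Gronwall's inequality bounds them by $Ce^{C\ell}$. Differentiating the integrals and using \eqref{N}, we obtain the three displayed bounds at every point $Y$, with $Ce^{C\ell_{t,\tau}(Y)}$ in place of $Q$ and $N_1(Y)$ in place of $N_1(X)$.

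Now move from $X$ along a straight segment. As long as $\ell_{t,\tau}\leq\ell+1$, the gradient of $\ell_{t,\tau}$ is at most $Ce^{C\ell}$. Hence the value $\ell+1$ is not reached within distance $1/Q$, if $C_0$ is large. This proves the first part.

The last part is the usual Landau--Glaeser argument. Apply Taylor's formula with a step of length $\delta=1/(QN_1(X))$ in the direction of steepest ascent. It gives $\delta|\nabla B_{t,\tau}(X)|_0\leq2K+C$.
\end{proof}

\subsection{Pseudo-differential operators and regular weights}

Define
\[
L_1=\frac{\rho^{-2\eta}\px}{N_1},\qquad L_2=\frac{\rho^{-2\eta}\pxi}{N_2},\qquad G=\frac{|dx|^2}{L_1^2}+\frac{|d\xi|^2}{L_2^2},\qquad G'=\rho^{2\eta}G,
\]
and let $L=L(X)$ be the matrix ${\rm diag}(L_1I_d,L_2I_d)$. By \eqref{N}, $L_1L_2\geq c\rho^{3\eta}$. For $|\alpha|+|\beta|\geq2$ we have
\begin{equation}\label{key}
L_2^{|\alpha|}L_1^{|\beta|}|\der q|\leq C_{\alpha\beta}\,\nu L_1L_2,\qquad
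L_2^{|\alpha|}L_1^{|\beta|}|\der b|\leq C_{\alpha\beta}\,\rho^{-4\eta}\nu .
\end{equation}
The bound for $b$ follows from \eqref{N} and $1\le N_1\leq N_2$. In case (I) the bound for $q$ follows from \eqref{classes}. In case (II) we use $N_1\leq N_2$ for $a_p$, which does not depend on $x$, and we use $N_2\leq2\pxi N_1$ for $\Re a\in SG^{p-1,0}$.

The metric $G'$ is slowly varying, because $G'\geq G_0$ and its coefficients vary slowly with respect to $G_0$. Its Planck function is $\rho^{2\eta}/(L_1L_2)\leq C\rho^{-\eta}$, so its symplectic dual satisfies $G'^\sigma\geq c\rho^{2\eta}G'$. If $G'_X(X-Y)\geq c$, it follows that $\rho(X)$, $|X-Y|$ and $\rho(Y)$ are at most $C(1+G'^\sigma_X(X-Y))^C$. Consequently $G'$ is $\sigma$-temperate. So is every slowly varying weight which lies between two powers of $\rho$.

We can therefore use the following facts, see \cite[Theorems 18.5.4 and 18.6.3]{Ho} and \cite[Chapter 2]{Le}. Symbols in $S(1,G')$ give bounded operators on $L^2$. If $c_i\in S(m_i,G')$, then $c_1^wc_2^w=(c_1\#c_2)^w$, and for every $n$
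\begin{equation}\label{moyal}
c_1\#c_2-\sum_{|\alpha|+|\beta|<n}\frac{(-1)^{|\beta|}\,\der c_1\;\partial_x^\alpha\partial_\xi^\beta c_2}{(2i)^{|\alpha|+|\beta|}\alpha!\beta!}\in S(m_1m_2\rho^{-n\eta},G').
\end{equation}
All bounds depend only on finitely many seminorms and on the constants of slow variation and temperance. In particular,
\begin{equation}\label{bound}
|\langle c^wu,v\rangle|\leq C\|u\|_s\|v\|_s\qquad\text{if }c\in S(w_s^2,G').
\end{equation}

A smooth function $m>0$ is called a \emph{regular weight} if $m\in S(m,G')$ and $\rho^{-A}\leq m\leq\rho^A$ for some $A$. Such a function is slowly varying and temperate for $G'$.

\begin{Lemma}\label{pos}
Let $m$ be a regular weight, let $c\in S(m,G')$ be real and let $k\in\R$. Then, for $u\in\cS$,
\[
\langle m^wu,u\rangle\geq-C\|u\|_{-k}^2,\qquad\langle c^wu,u\rangle\leq C'\langle m^wu,u\rangle+C''\|u\|_{-k}^2 .
\]
\end{Lemma}

\begin{proof}
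Let $y_1=m^{1/2}$, $R_n=m-y_n\#y_n$ and $y_{n+1}=y_n+R_n/(2m^{1/2})$. These symbols are real. By \eqref{moyal} and induction, $R_n\in S(m\rho^{-n\eta},G')$. Since $(y_n^w)^2\geq0$, the first inequality follows from \eqref{bound} for large $n$. The second is the first one for $C'm-c$, which is a regular weight if $C'$ is large.
\end{proof}

Let $\phi(Y)=c\exp(-1/(1-4|Y|^2))$ for $|Y|<1/2$ and $\phi=0$ elsewhere in $\R^{2d}$, with $\int\phi=1$.

\begin{Lemma}\label{packet}
There are functions $\varphi_X\in\cS$, $X\in\R^{2d}$, such that, uniformly in $X$,
\[
\|\varphi_X\|_{L^2}\geq c,\qquad\|\varphi_X\|_s\leq C_sw_s(X),
\]
and such that, for every regular weight $m$ and every $k$,
\[
m(X)|\langle u,\varphi_X\rangle|^2\leq C\langle m^wu,u\rangle+C'\|u\|_{-k}^2,\qquad u\in\cS .
\]
\end{Lemma}

\begin{proof}
Freeze $L$ at $X$ and put $\zeta(Z)=\phi(L^{-1}(Z-X))$. Let $\psi$ be the normalized Gaussian whose Wigner function is $\pi^{-d}\exp(-L_1L_2|L^{-1}(Z-X)|^2)$, and let $\varphi_X=\zeta^w\psi$. Since $L_1L_2\geq c$, we have $\langle\zeta^w\psi,\psi\rangle\geq c'$, which gives the first bound. Uniformly in $X$,
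\[
\zeta\in S(w_s(X)/w_s,G'),\qquad m(X)^{1/2}\zeta\in S(m^{1/2},G'),
\]
provided that $m\asymp m(X)$ on the support of $\zeta$. To ensure this for every regular weight, we carry out the construction with $\rho(X)^{-\eta}L(X)$ in place of $L(X)$. The product of the two lengths is still bounded below, and $\zeta$ is now supported in a $G'$-ball of radius $1/2$. The first inclusion gives the bound for $\|\varphi_X\|_s$. Finally $|\langle u,\varphi_X\rangle|\leq\|\zeta^wu\|_{L^2}$, and we apply Lemma \ref{pos} to $c=m(X)\,\zeta\#\zeta$.
\end{proof}

\subsection{Regularization and energy inequalities}

A real locally Lipschitz function $\Psi$ on $[t_0,t_1]\times\R^{2d}$ is called \emph{admissible}, with constant $A$, if almost everywhere
\begin{equation}\label{adm}
|\Psi|\leq A\log\rho,\qquad|\nabla\Psi|_*\leq A\rho^\eta,\qquad|\cL\Psi|\leq A\rho^{p'}.
\end{equation}
The constants in this subsection depend on $\Psi$ only through $A$, and they do not depend on $t_0,t_1$. We regularize with the operator
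\[
JF(X)=\int F(X+L(X)Y)\,\phi(Y)\,dY .
\]

\begin{Lemma}\label{moll}
The operator $J$ has the following properties.
\begin{itemize}
\item[(a)] If $|F|\leq w$, where $w$ is $E$ or a power of $\rho$, then $JF\in S(w,G)$.
\item[(b)] If $0\leq F\leq A\rho^{p'}$, then $1+JF$ is a regular weight.
\item[(c)] $Jb-b\in S(E,G)$.
\item[(d)] If $\Psi$ is admissible, then $|J\Psi-\Psi|\leq C$ and $e^{2J\Psi}\in S(e^{2J\Psi},G)$. Moreover $\cL J\Psi-J\cL\Psi\in S(E,G)$ for almost every $t$.
\end{itemize}
\end{Lemma}

\begin{proof}
The kernel of $J$ is $\det L(X)^{-1}\phi(Y)$, with $Y=L(X)^{-1}(Z-X)$. On its support, $\px$ and $\pxi$ have comparable values at $X$ and at $Z$. Since $L_i\in S(L_i,G_0)$, applying $L_2^{|\alpha|}L_1^{|\beta|}\der$ to the kernel replaces $\phi$ by a combination of derivatives of $\phi$ with bounded coefficients. This proves (a).

For every $\delta\in(0,1)$, each derivative of $\phi$ is $O(\phi^{1-\delta})$. Under the hypothesis of (b), H\"older's inequality thus gives
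\[
L_2^{|\alpha|}L_1^{|\beta|}|\der JF|\leq C\rho^{p'\delta}(JF)^{1-\delta}.
\]
Taking $p'\delta=\eta$ we obtain (b).

Since $\phi$ is even, Taylor's formula gives
\[
Jb-b=\int\!\!\int_0^1(1-y)\,\nabla^2b(X+yLY)(LY,LY)\,\phi(Y)\,dy\,dY .
\]
We differentiate under the integral and use \eqref{key}. This proves (c).

By \eqref{adm}, $|L\nabla\Psi|\leq A\rho^{-\eta}$. So $\Psi(Z)-\Psi(X)$ is bounded on the support of the kernel. The derivatives of the kernel in $X$ have integral zero in $Z$, and the first two claims in (d) follow. Next, $J$ commutes with $\partial_t$, and as in Friedrichs' lemma
\begin{gather*}
(HJ\Psi-JH\Psi)(X)=\int L(X)\nabla\Psi(X+LY)\cdot V(X,Y)\,\phi(Y)\,dY,\\
V(X,Y)=L^{-1}\big[H(X)-H(X+LY)+(HL)Y\big].
\end{gather*}
The matrices $L^{-1}H'L$ and $L^{-1}(HL)$ belong to $S(\nu,G)$, by \eqref{key} and \eqref{classes}. Hence $V$ and all its derivatives in $Y$ belong to $S(\nu,G)$. After the substitution $Z=X+LY$, derivatives in $X$ no longer fall on $\nabla\Psi$. As in (a), the integral belongs to $S(\rho^{-\eta}\nu,G)$.
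\end{proof}

For $k\geq0$ we fix $j_k$ such that $\rho^{p'-2j_k}\leq w_{-k-p}^2$.

\begin{Prop}\label{energy}
Let $\Psi$ be admissible and let $j\geq j_k$. Suppose that, for one choice of the sign,
\begin{equation}\label{sub}
\pm(\cL\Psi+b)\leq AE\qquad\text{a.e. on }\{\Psi>-j\log\rho\}.
\end{equation}
Then there are regular weights $m(t,\cdot)\asymp e^{2\Psi(t,\cdot)}$, with uniform bounds, such that for $u\in C^1([t_0,t_1];\cS)$ the function $\langle m^wu,u\rangle$ is Lipschitz in $t$ and
\begin{equation}\label{dE}
\pm\Big(\frac d{dt}\langle m^wu,u\rangle-2\Re\langle m^wiPu,u\rangle\Big)\leq C\|u\|_{-k}^2\qquad\text{a.e.}
\end{equation}
\end{Prop}

\begin{proof}
Let $\Psi'=\Psi\mp\Lambda'$, which is admissible, and let $m=\exp(2J\Psi'\mp Kt)$, with $K$ to be chosen. The quantity $\langle m^wu,u\rangle$ is the integral of $m$ against the Wigner function of $u$, and $\partial_tm$ is bounded by a power of $\rho$. So this quantity is Lipschitz. By \eqref{weyl}, for almost every $t$ the bracket in \eqref{dE} equals $\langle c^wu,u\rangle$, where $c$ is the real symbol
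\[
c=\partial_tm+i(q\#m-m\#q)+(b\#m+m\#b)-(m\#a'+\overline{a'}\#m).
\]
The last bracket lies in $S(mE,G')$. We expand the other two by \eqref{moyal}, up to remainders in $S(m,G')$. The commutator contains only terms of odd order, and the anticommutator only terms of even order. Recall that $m\in S(m,G)$ and $L_1L_2\geq c\rho^{3\eta}$. By \eqref{key}, the terms of order at least $3$ in the commutator, and of order at least $2$ in the anticommutator, lie in $S(mE,G)$. Thus $c-\cL m-2bm\in S(mE,G')$.

Put $F=A'E\mp(\cL\Psi'+b)$, so that $|F|\leq C\rho^{p'}$. For a large fixed $A'$, condition \eqref{sub} and Lemma \ref{escape} give $F\geq\rho^{-\eta/2}\nu$ a.e. on $\{\Psi>-j\log\rho\}$. Write $F=F_1-F_2$ with $F_1=\max\{F,\rho^{-\eta/2}\nu\}$. By Lemma \ref{moll},
\[
\pm c=-m\,(2JF_1+K+R)+2m\,JF_2,
\]
where $R\in S(E,G')$ is real and does not depend on $K$.

We have $JF_1\geq c_0\rho^{-\eta/2}\nu$ and $|R|\leq C(1+\rho^{-\eta}\nu)$. So we can fix $K$ such that $2JF_1+K+R\geq1+JF_1$. By Lemma \ref{moll}(b), $m(2JF_1+K+R)$ is then a regular weight. On the other hand, $F_2=0$ a.e. where $\Psi>-j\log\rho$. Hence $m\leq C\rho^{-2j}$ on the support of $JF_2$, and $mJF_2\in S(w_{-k}^2,G')$. Lemma \ref{pos} and \eqref{bound} now give \eqref{dE}.
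\end{proof}

The two signs give an upper and a lower bound for the solutions.

\begin{Lemma}\label{upper}
Let $\Psi$ be admissible with $\cL\Psi+b\leq AE$ a.e. Suppose that $e^{\Psi(t_0,\cdot)}\leq Aw_s$ and $\alpha w_r\leq Ae^{\Psi(t_1,\cdot)}$ for a constant $\alpha>0$. Let $u\in C^1([t_0,t_1];\cS)$. If $Pu=0$, or if $e^\Psi\leq Aw_s$ for all $t$, then
\[
\alpha^2\|u(t_1)\|_r^2\leq C\Big(\|u(t_0)\|_s^2+\int_{t_0}^{t_1}\|Pu\|_s^2\,dt\Big),
\]
with $C$ independent of $\alpha$.
\end{Lemma}

\begin{proof}
Choose $k$ with $w_{p-k}\leq C\rho^{-A}$, and take $m$ from Proposition \ref{energy}. The form $\|u\|_r^2$ has a real Weyl symbol in $S(w_r^2,G_0)$, and similarly for the other indices. By Lemma \ref{pos}, for large $C_1$,
\[
\mathcal E_t(u):=\langle m^wu,u\rangle+C_1\|u\|_{-k}^2\geq c\|u\|_{p-k}^2,\qquad\alpha^2\|u\|_r^2\leq C\mathcal E_{t_1}(u).
\]
By \eqref{bound}, $\mathcal E_t(u)\leq C\|u\|_s^2$ whenever $e^{\Psi(t,\cdot)}\leq Aw_s$. Now \eqref{dE}, \eqref{weyl} and the Cauchy--Schwarz inequality for $\mathcal E_t$ give
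\[
\frac d{dt}\mathcal E_t(u)\leq\mathcal E_t(Pu)+\mathcal E_t(u)+C\|u\|_{p-k}^2\leq\mathcal E_t(Pu)+C'\mathcal E_t(u).
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{Lemma}\label{lower}
Let $\Psi$ be admissible and let $j\geq j_k$. Suppose that $\cL\Psi+b\geq-AE$ a.e. on $\{\Psi>-j\log\rho\}$, and that $e^{\Psi(t_1,\cdot)}\leq Aw_r$. If $u\in C^1([t_0,t_1];\cS)$ and $Pu=0$, then for all $X$
\begin{equation}\label{low}
e^{\Psi(t_0,X)}|\langle u(t_0),\varphi_X\rangle|\leq C\Big(\|u(t_1)\|_r+\sup_t\|u(t)\|_{-k}\Big).
\end{equation}
If $\Psi=-j\log\rho$ outside a compact set, then \eqref{low} holds for all solutions $u\in C([t_0,t_1];H_{-k})$ of $Pu=0$ with $u(t_1)\in H_r$.
\end{Lemma}

\begin{proof}
Integrate \eqref{dE} with the lower sign. Then use Lemma \ref{packet} at $t_0$ and \eqref{bound} at $t_1$.

For the last claim let $u_n=\psi(x/n)\psi(D/n)u$, where $\psi\in C_0^\infty$ and $\psi(0)=1$. Then $u_n\in C^1([t_0,t_1];\cS)$ and $u_n(t_1)\to u(t_1)$ in $H_r$. Uniformly in $t$, we have $u_n\to u$ in $H_{-k}$ and $Pu_n\to0$ in $H_{-k-p}$. Under the additional hypothesis $m\in S(w_{-k-p}^2,G')$. So the term $\langle m^wiPu_n,u_n\rangle$ tends to zero, and we can pass to the limit.
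\end{proof}

\section{The proof of Theorem \ref{thS}}

In this section we use the weights (I). Each of (i), (ii) implies (iii). We first prove that (iv) implies (i) and (ii), and then that (iii) implies (iv). The statement about \eqref{ray2} is proved along the way.

We shall use the following observation several times. Let a locally Lipschitz function be the maximum of a family of functions which are $C^1$ in $X$. Wherever it is differentiable, its gradient in $X$ is the gradient of any member which attains the maximum.

\begin{Lemma}\label{Phi}
Assume \eqref{ray}. If $K$ is large, then the function
\[
\Phi(t,X)=\max_{0\leq\tau\leq t}\big(B_{t,\tau}(X)-K\ell_{t,\tau}(X)\big)
\]
is nonnegative and admissible, and $\cL\Phi\geq b-K\nu$. If \eqref{ray2} holds and $K$ is large, then also $\Phi\leq\delta\log\pxi+C\log(2\px)$.
\end{Lemma}

\begin{proof}
Writing $\tau=yt$ with $y\in[0,1]$, we see that $\Phi$ is locally Lipschitz. Along a ray, let $F$ be a primitive of $b-K\nu$. Then $\Phi=F(t)-\min_{\tau\leq t}F(\tau)$. Hence $\cL\Phi\geq b-K\nu$ and $|\cL\Phi|\leq|b|+K\nu$.

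By \eqref{ray}, $B_{t,\tau}\leq M'\log\rho$ for some $M'$. Thus $0\leq\Phi\leq M'\log\rho$. At a maximizing $\tau$ we have $B_{t,\tau}(X)\geq0$ and $\ell_{t,\tau}(X)\leq(M'/K)\log\rho$. If $K\geq2C_0M'/\eta$, the number $Q$ in Lemma \ref{flow} is at most $C_0\rho^{\eta/2}$. That lemma and \eqref{glaeser} give $|\nabla\Phi|_0\leq CN_1\rho^{\eta/2}\log\rho$ a.e. So $\Phi$ is admissible.

If \eqref{ray2} holds, then \eqref{logs} and Lemma \ref{escape} give
\[
B_{t,\tau}(X)\leq\delta\log\pxi+C\log(2\px)+C\ell_{t,\tau}(X).
\]
It suffices to take $K\geq C$ as well.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{thS}]
Assume \eqref{ray}, which by Lemma \ref{escape} follows from \eqref{ray2}. For $s_1,n\in\R$ the function
\[
\Psi=-\Phi-K\Lambda+s_1\log\pxi+n\log\rho
\]
is admissible, and $\cL\Psi+b\leq CE$ by \eqref{logs}. By Lemma \ref{upper}, estimate \eqref{E} holds for all $u\in C^1([t_0,T];\cS)$ as soon as $cw_r\leq e^\Psi\leq Cw_s$.

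Take $s_1=0$. Then $\rho^{n-C}\leq e^\Psi\leq\rho^{n+C}$, with $C$ independent of $n$. So the a priori estimate holds for every $r$ with some $s$, and for every $s$ with some $r$. If \eqref{ray2} holds, we can also take $n=0$ and any $s_1$, and we obtain it with $s=(s_1,\sigma)$ and $r=(s_1-\delta,-\sigma)$ for some $\sigma$. By time reversal, the same estimates hold for the backward problem for $P^*$.

It remains to prove existence and uniqueness. Let $g\in\cS$, $f\in C([t_0,T];\cS)$ and $k\ge0$. There is $k'$ such that
\[
\sup_t\|v(t)\|_{-k'}^2\leq C\int_{t_0}^T\|P^*v\|_{-k}^2\,dt
\]
for all $v\in C^1([t_0,T];\cS)$ with $v(T)=0$. The Hahn--Banach theorem gives $u\in L^2([t_0,T];H_k)$ such that, for all these $v$,
\[
\int_{t_0}^T\langle u,P^*v\rangle\,dt=\int_{t_0}^T\langle f,v\rangle\,dt-i\langle g,v(t_0)\rangle .
\]
Then $u$ solves \eqref{CP}, and $u\in C^1([t_0,T];H_{k-2p})$ by the equation. For large $k$, a fixed a priori estimate extends to this class by density. So $u$ does not depend on $k$, and $u\in C^1([t_0,T];\cS)$.

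The backward adjoint problem is solvable in $\cS$ in the same way. Pairing with its solutions proves uniqueness for \eqref{CP} in every space $C([t_0,T];H_r)$. Finally we approximate the data by Schwartz data. This proves well-posedness from $H_s$ to $H_r$ for every pair for which \eqref{E} holds for Schwartz solutions.
\end{proof}

For the necessity put $\varepsilon_0=\eta/(16C_0)$. A segment of a ray with initial point $X_0$ is called \emph{short} if its length is at most $\varepsilon_0\log\rho(X_0)$. We write $\rho_0=\rho(X_0)$ and $N_0=N_1(X_0)$.

\begin{Lemma}\label{short}
Let \eqref{CP} be well posed from $H_s$ to $H_r$, and let $M>0$. There is $C$ with the following property. Suppose that $\rho_0\geq C$, that $\ell_{t_0,t_1}(X_0)\leq2\varepsilon_0\log\rho_0$, and that
\begin{equation}\label{hyp}
|B_{t_0,t}(X_0)|\leq M\log\rho_0,\qquad|\nabla B_{t_0,t}(X_0)|_0\leq MN_0\rho_0^{\eta/4},\qquad t_0\leq t\leq t_1 .
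\end{equation}
Then $e^{B_{t_0,t_1}(X_0)}w_r(X_1)\leq Cw_s(X_0)$, where $X_1=\chi_{t_1,t_0}(X_0)$.
\end{Lemma}

\begin{proof}
Choose $k\ge0$ with $H_r\subset H_{-k}$, and $j\geq j_k$ with $\rho^{-j}\leq w_r$. Let $\Omega$ be the ball $|Y-X_0|_{X_0}\leq\rho_0^{-\eta/2}/N_0$. Lemma \ref{flow} applies on $\Omega$, with $Q\leq C_0\rho_0^{\eta/8}$. By \eqref{hyp} and the bound for the Hessian, on $\Omega$ we have
\[
|\nabla B_{t_0,t}|_0\leq CN_0\rho_0^{\eta/4},\qquad|B_{t_0,t}-B_{t_0,t}(X_0)|\leq1 .
\]
Consider the tube of the points $(t,X)$ with $Y=\chi_{t_0,t}(X)\in\Omega$. In this tube define
\[
\Psi_1(t,X)=B_{t_0,t_1}(Y)-B_{t_0,t}(Y)+\log w_r(X_1)-N_0\rho_0^{3\eta/4}|Y-X_0|_{X_0}.
\]
Then $\cL\Psi_1+b=0$. In the tube $\rho\asymp\rho_0$ and $\Psi_1\leq C\log\rho_0$. For $Y\in\partial\Omega$ and large $\rho_0$ we have
\[
\Psi_1\leq C\log\rho_0-\rho_0^{\eta/4}<-j\log\rho .
\]
Let $\Psi=\max\{\Psi_1,-j\log\rho\}$ in the tube and $\Psi=-j\log\rho$ outside. This function is locally Lipschitz.

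Lemma \ref{flow}, applied at $X$, gives $|\nabla\chi_{t_0,t}(X)|_0\leq C\rho_0^{\eta/8}$ and $N_0\leq C\rho_0^{\eta/8}N_1(X)$ in the tube. Hence $|\nabla\Psi_1|_0\leq CN_1\rho^\eta$, and $\Psi$ is admissible with a constant independent of the segment. At time $t_1$ the tube lies within $G_0$-distance $C\rho_0^{-3\eta/8}$ of $X_1$, so $e^{\Psi(t_1,\cdot)}\leq Cw_r$.

Let $u$ solve $Pu=0$, $u(t_0)=\varphi_{X_0}$. Then $\sup_t\|u(t)\|_r\leq Cw_s(X_0)$. Inequality \eqref{low} at $X=X_0$ is the assertion.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{thS}]
Let \eqref{CP} be well posed from $H_s$ to $H_r$. Choose $M_1\geq1$ such that $w_s(X_0)/w_r(X_1)\leq\rho_0^{M_1-1}$ whenever $X_0$ and $X_1$ lie on one ray. By \eqref{length}, every ray is the union of a bounded number of short segments. Also, $B_\gamma$ is bounded where $\rho$ is bounded. To prove \eqref{ray} it is thus enough to exclude short segments with $B_\gamma\geq(M_1+1)\log\rho_0$ and $\rho_0$ arbitrarily large.

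Suppose that they exist. Move the initial time to a point where the primitive of $b$ along the segment is minimal. This changes $\log\rho_0$ by a bounded amount. Then stop when the integral of $b$ first reaches $M_1\log\rho_0$. We obtain segments with $\rho_0\to\infty$, of length at most $\varepsilon_0\log\rho_0+C$, on which
\[
0\leq B_{t_0,t}(X_0)\leq B_{t_0,t_1}(X_0)=M_1\log\rho_0 .
\]
Put $S=N_0\rho_0^{\eta/4}$. If $|\nabla B_{t_0,t}(X_0)|_0\leq S$ on $[t_0,t_1]$, then Lemma \ref{short} gives $\rho_0^{M_1}\leq C\rho_0^{M_1-1}$, which is false for large $\rho_0$.

Otherwise let $t'$ be the first time at which this gradient has norm $S$. Move from $X_0$ to a point $X'$, by a step of length $\delta_0=(M_1+1)S^{-1}\log\rho_0$ in the direction of steepest ascent of $B_{t_0,t'}$. This step stays in the ball of Lemma \ref{flow}. There the Hessian of $B_{t_0,t}$ is at most $\Gamma=C\rho_0^{\eta/8}N_0^2$, and $\Gamma\delta_0=o(S)$, $\Gamma\delta_0^2=o(1)$. Hence, for $t_0\leq t\leq t'$,
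\[
|B_{t_0,t}(X')|\leq(2M_1+2)\log\rho_0,\qquad|\nabla B_{t_0,t}(X')|_0\leq2S,
\]
while $B_{t_0,t'}(X')\geq M_1\log\rho_0$. The length has increased by at most $1$. So Lemma \ref{short} applies to $X'$ on $[t_0,t']$, with a fixed $M$, and gives the same contradiction. This proves \eqref{ray}.

Finally let $s=(s_1,\sigma)$ and $r=(s_1-\delta,-\sigma)$. In proving \eqref{ray2} we may assume that $B_\gamma(t_0,t_1)\geq0$ and that $\rho_0$ is large. If the segment is not short, then $\log\rho_0\leq C\log(2+|x(t_0)|+|x(t_1)|)$ by \eqref{length}, and \eqref{ray2} follows from \eqref{ray}. If it is short, we apply \eqref{ray} on $[t_0,t]$ and on $[t,t_1]$ to get the first bound in \eqref{hyp}. The second then follows from \eqref{ray} and \eqref{glaeser}. Lemma \ref{short} gives $e^{B_\gamma(t_0,t_1)}\leq C\langle\xi(t_0)\rangle^\delta\langle x(t_0)\rangle^\sigma\langle x(t_1)\rangle^\sigma$, which implies \eqref{ray2}.
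\end{proof}

\section{The proof of Theorem \ref{main}}

We now use the weights (II). Condition \eqref{crit} implies \eqref{ray} by Lemma \ref{escape}. Well-posedness from $H_s$ to $H_r$ implies \eqref{ray} by Theorem \ref{thS}. So we assume \eqref{ray} throughout this section. Then \eqref{CP} and the backward adjoint problem are well posed in $\cS$ and in $\cS'$.

Cutting a ray into short segments would lose powers of $\rho$. We cut it only once, into an incoming and an outgoing part. On each part we have the following estimate.

\begin{Lemma}\label{out}
Suppose that $\tau\geq t$ and $\vartheta(X)\geq-1$, or that $\tau\leq t$ and $\vartheta(X)\leq1$. Suppose also that $B_{t,\tau}(X)\geq-A\log\rho(X)$. Let $w$ be one of the weights $w_s$, or a power of $\rho$. Then
\[
\big|\nabla(B_{t,\tau}+\log w\circ\chi_{\tau,t})(X)\big|_*\leq C_{A,w}\log^2\rho(X).
\]
\end{Lemma}

\begin{proof}
By time reversal it suffices to treat the first case. Let $\gamma$ be the ray with $\gamma(t)=X$ and let $\lambda=\pxi$. Let $V=(y,\zeta)$ be a first variation of $\gamma$, with $V(t)=(y_0,\zeta_0)$. We claim that, for $t'\geq t$,
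\begin{equation}\label{var}
N_1(\gamma(t'))\,|V(t')|_{\gamma(t')}\leq C\Big(N_1(X)\frac{|y_0|}\px+N_2(X)\frac{|\zeta_0|}\lambda\Big).
\end{equation}
For bounded $\lambda$ the length of the ray is bounded, and \eqref{var} follows from Lemma \ref{flow}.

Let $\lambda$ be large. Since $a\in SG^{p-1,0}$, the last term in \eqref{Hz} can be replaced by $C\pxi^{p-2}$. Thus $H(z+3\px)\geq c\lambda^{p-1}$ on the ray. At the point $X$ we have $z+3\px\geq2\px$. Therefore
\[
\langle x(t')\rangle\asymp R:=\px+\lambda^{p-1}(t'-t).
\]
On the ray, $|q_{\xi\xi}|\leq C\lambda^{p-2}$, $|q_{x\xi}|\leq C\lambda^{p-2}/R$ and $|q_{xx}|\leq C\lambda^{p-1}/R^2$. Let $S$ be the maximum of $|y|/R+|\zeta|/\lambda$ on $[t,T]$. With $R$ as the variable, the linearized Hamilton equations give
\[
\Big|\frac{d\zeta}{dR}\Big|\leq\frac{CS}R,\qquad\Big|\frac{dy}{dR}\Big|\leq C\,\frac{|\zeta|+S}\lambda .
\]
Since $\int dR/R\leq C\log\lambda$, integration yields
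\[
\frac{|y|}R+\frac{|\zeta|}\lambda\leq\frac{|y_0|}R+C\frac{|\zeta_0|}\lambda+CS\frac{\log\lambda}\lambda .
\]
For large $\lambda$ this implies $S\leq C(|y_0|/\px+|\zeta_0|/\lambda)$. We insert this bound in the last display and multiply by $N_1(\gamma(t'))$. We have
\[
\frac{N_1(\gamma(t'))}R\leq C\frac{N_1(X)}\px,\qquad N_1(\gamma(t'))\leq CN_2(X),\qquad N_2(X)\frac{\log\lambda}\lambda\leq C,
\]
the last inequality because $\kappa<2$. This proves \eqref{var}.

As $|\nabla\log w|_0\leq C$, estimate \eqref{var} bounds the term with $w$. By \eqref{length}, we can cut the segment into at most $C\log\rho$ pieces of length at most $1$. By the hypothesis and \eqref{ray}, the integral of $b$ over each piece is at least $-C\log\rho$. By \eqref{ray} and \eqref{glaeser}, its gradient with respect to the initial point $\gamma(t')$ of the piece is at most $CN_1(\gamma(t'))\log\rho$. We conclude by the chain rule and \eqref{var}, summing over the pieces.
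\end{proof}

\begin{Lemma}\label{up}
The second inequality in \eqref{two} holds.
\end{Lemma}

\begin{proof}
Let $\cG=\cG_{s,r}(t_0,t_1)$ be finite. For $t\in[t_0,t_1]$ define
\begin{align*}
\Phi_-&=\max\Big\{B_{t,t_0}-\log w_s\circ\chi_{t_0,t},\ \max_{t_0\leq\tau\leq t}\big(B_{t,\tau}-j\log\rho\circ\chi_{\tau,t}\big)\Big\},\\
\Phi_+&=\max\Big\{B_{t,t_1}+\log w_r\circ\chi_{t_1,t},\ \max_{t\leq\tau\leq t_1}\big(B_{t,\tau}-j\log\rho\circ\chi_{\tau,t}\big)\Big\}.
\end{align*}
The sum of the two first entries is at most $\log\cG$. By \eqref{ray} it is also at most $K\log\rho$, for some $K>0$. Again by \eqref{ray}, every other sum of an entry of $\Phi_-$ and an entry of $\Phi_+$ is negative if $j$ is large. Here $K$ and $j$ do not depend on $t_0,t_1$. Thus
\begin{equation}\label{glue}
\Phi_-+\Phi_+\leq\Gamma:=\min\{\log(1+\cG),K\log\rho\}.
\end{equation}

We have $-j\log\rho\leq\Phi_\pm\leq C\log\rho$. Hence the integral of $b$ in a maximizing entry is at least $-C\log\rho$. Lemma \ref{out} gives $|\nabla\Phi_\pm|_*\leq C\log^2\rho$ a.e. on $\{\pm\vartheta\geq-1\}$.

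Along a ray, let $F$ be a primitive of $b$. Then $\Phi_--F$ is the maximum of a constant and of the values of $-F-j\log\rho$ on $[t_0,t]$, so it is nondecreasing. In the same way $\Phi_++F$ is nonincreasing. Therefore
\[
\cL\Phi_-\geq b,\qquad\cL\Phi_+\leq-b,\qquad|\cL\Phi_\pm|\leq2|b|+CE .
\]
Put $\Theta=(1+\theta(\vartheta))/2$ and
\[
\Psi=-(1-\Theta)\Phi_-+\Theta(\Phi_+-\Gamma).
\]
This function is admissible, with a constant independent of $t_0$, $t_1$ and $\cG$. By \eqref{logs}, \eqref{Htheta} and \eqref{glue},
\[
\cL\Psi+b\leq(\Phi_-+\Phi_+-\Gamma)H\Theta+CE\leq C'E .
\]
By \eqref{glue} we also have $\Phi_+-\Gamma\leq\Psi\leq-\Phi_-$. Hence $e^{\Psi(t_0,\cdot)}\leq w_s$ and $e^{\Psi(t_1,\cdot)}\geq w_r/(1+\cG)$. We conclude by Lemma \ref{upper} with $\alpha=1/(1+\cG)$.
\end{proof}

\begin{Lemma}\label{down}
The first inequality in \eqref{two} holds.
\end{Lemma}

\begin{proof}
Fix a ray $\gamma$. If $\vartheta(\gamma(t_0))\geq0$, put $t_*=t_0$. Otherwise let $t_*$ be the first zero of $\vartheta(\gamma(t))$ in $[t_0,t_1]$, or $t_*=t_1$ if there is none. Put $X_*=\gamma(t_*)$, $\rho_*=\rho(X_*)$, $\varphi=\varphi_{X_*}$ and
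\[
\alpha_+=e^{B_\gamma(t_*,t_1)}w_r(\gamma(t_1)),\qquad\alpha_-=e^{B_\gamma(t_0,t_*)}/w_s(\gamma(t_0)).
\]
We claim that, for every $k\ge0$ and all Schwartz solutions of $Pu=0$ on $[t_*,t_1]$ and of $P^*v=0$ on $[t_0,t_*]$,
\begin{align}
\alpha_+|\langle u(t_*),\varphi\rangle|&\leq C_k\big(\|u(t_1)\|_r+\sup\nolimits_t\|u(t)\|_{-k}\big),\label{Lp}\\
\alpha_-|\langle v(t_*),\varphi\rangle|&\leq C_k\big(\|v(t_0)\|_{-s}+\sup\nolimits_t\|v(t)\|_{-k}\big).\label{Lm}
\end{align}
If $t_*=t_1$, then \eqref{Lp} follows from $\|\varphi\|_{-r}\leq C/w_r(X_*)$. If $t_*<t_1$, then $\vartheta(X_*)\geq0$. Choose $j\geq j_k$ with $\rho^{-j}\leq w_r$, and on $[t_*,t_1]$ define
\[
\Psi=\max\big\{-j\log\rho,\ B_{t,t_1}+\log w_r\circ\chi_{t_1,t}-K\min\{1,(-\vartheta)_+\}\log\rho\big\}.
\]
By \eqref{ray} we can fix $K$ so large that the first entry is the larger one where $\vartheta\leq-1$. On $\{\Psi>-j\log\rho\}$ we then have $\vartheta>-1$ and $B_{t,t_1}\geq-C\log\rho$. So $\Psi$ is admissible by Lemma \ref{out}. On the same set $\cL\Psi+b\geq-CE$, by \eqref{logs} and \eqref{Htheta}. Moreover $e^{\Psi(t_1,\cdot)}\leq w_r$ and $e^{\Psi(t_*,X_*)}\geq\alpha_+$. Thus Lemma \ref{lower} gives \eqref{Lp}. If $t_*>t_0$, then $\vartheta(X_*)\leq0$, so time reversal gives \eqref{Lm}.

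We must show that $\alpha_+\alpha_-\leq C(1+\|U(t_1,t_0)\|_{H_s\to H_r})$. We may assume that $\rho_*$ is large and that $\alpha_+\alpha_-\geq1$. By \eqref{ray} there is a fixed $n$ with $\alpha_+\leq\rho_*^n$, and so $\alpha_-\geq\rho_*^{-n}$.

Let $v$ be the backward solution of $P^*v=0$ with $v(t_*)=\varphi$. Choose $k_0$ such that $\|\varphi\|_{-k_0}\leq C\rho_*^{-n-1}$. By the well-posedness in $\cS'$, we can choose $k$ such that
\[
\sup_t\|v(t)\|_{-k}\leq C\rho_*^{-n-1},\qquad\sup_t\|U(t,t_0)g\|_{-k}\leq C\|g\|_s .
\]
For large $\rho_*$, inequality \eqref{Lm} gives $\|v(t_0)\|_{-s}\geq c\alpha_-$. Hence there is $g\in\cS$ with $\|g\|_s=1$ and $|\langle g,v(t_0)\rangle|\geq c'\alpha_-$. For $u(t)=U(t,t_0)g$ we have $\langle u(t_*),\varphi\rangle=\langle g,v(t_0)\rangle$. Now \eqref{Lp} gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{up} and \ref{down} prove \eqref{two}. If \eqref{CP} is well posed from $H_s$ to $H_r$, then $U(t_1,t_0):H_s\to H_r$ is uniformly bounded, and \eqref{crit} follows from \eqref{two}. Conversely, \eqref{crit} and \eqref{two} give this uniform bound. Duhamel's formula then gives \eqref{E} for Schwartz data. As shown in Section 3, this implies well-posedness from $H_s$ to $H_r$.
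\end{proof}

\section{The proofs of Corollary \ref{cor} and Proposition \ref{counter}}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{main} applies with $\kappa=0$. Consider a ray, and put $\lambda=\langle\xi(t_0)\rangle$ and $x_i=x(t_i)$. We claim that
\begin{equation}\label{arsinh}
B_\gamma(t_0,t_1)\leq\mu\,|\operatorname{arsinh}x_1-\operatorname{arsinh}x_0|+C,
\end{equation}
and that the two sides differ by a bounded amount if equality holds in \eqref{mu}. This is clear for bounded $\lambda$.

For large $\lambda$ we have $\dot x=\partial_\xi a_p+O(\lambda^{p-2})$, so $x(t)$ is monotone and $|\dot x|\asymp\lambda^{p-1}$. If $t_*$ minimizes $|x(t)|$ on $[0,T]$, then $|x(t)|\geq c\lambda^{p-1}|t-t_*|$. For $j\leq p-2$ it follows that $|a_j|\leq C|t-t_*|^{-j/(p-1)}$ on the ray, and so the integral of $a_j$ is bounded. Also $\int\lambda^{p-2}\langle x(t)\rangle^{-1}dt\leq C\lambda^{-1}\log\lambda$. Up to a bounded error, the integral of the right-hand side of \eqref{mu} is therefore $\mu\int|\dot x|\px^{-1}dt$. This proves the claim.

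Assume \eqref{range}, and let $C_1$ be large. If $|x_0|\geq C_1\lambda^{p-1}$, then $|x_1-x_0|\leq|x_0|/2$ and $B_\gamma\leq C$. The quotient in the definition of $\cG_{s,r}$ is then bounded, because $r_1\leq s_1$ and $r_2\leq s_2$. Otherwise $\langle x_0\rangle+\langle x_1\rangle\leq C\lambda^{p-1}$. By \eqref{arsinh} the quotient is at most
\begin{equation}\label{quot}
C\lambda^{r_1-s_1}\langle x_0\rangle^{\mu-s_2}\langle x_1\rangle^{\mu+r_2},
\end{equation}
which is bounded by \eqref{range}. So \eqref{crit} holds.

Conversely, assume \eqref{crit} and equality in \eqref{mu}. Taking $t_0=t_1$ gives $r_2\leq s_2$. Next take rays with $x(T/2)=0$ and $\lambda\to\infty$, and let $t_0\in\{0,T/2\}$ and $t_1\in\{T/2,T\}$. The quotient is comparable to \eqref{quot}. Each of $\langle x_0\rangle$, $\langle x_1\rangle$ equals $1$ or is comparable to $\lambda^{p-1}$, as we choose. The four choices together give the second inequality in \eqref{range}.
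\end{proof}

In the next example two amplifying terms act on neighboring, disjoint frequency bands. No ray is amplified by both. A very weak potential, however, scatters a part of the solution from the first band to the second.

\begin{proof}[Proof of Proposition \ref{counter}]
Let $\lambda_j=8^j$, $M=n+p+3$, $s=(M,0)$ and $r=(0,0)$. Take $\zeta\in C_0^\infty((1/2,2))$ with $0\leq\zeta\leq1$ and $\zeta=1$ near $1$. Take $\beta\in C_0^\infty((0,1))$ with $\beta\geq0$ and $\int\beta=1$. Take a real $\psi\in\cS\setminus\{0\}$ with $\operatorname{supp}\hat\psi\subset[-1,1]$. Put $F_j(\xi)=M\log\lambda_j-(\xi-\lambda_j)^2$ and
\begin{align*}
b_0(t,\xi)&=\sum_{j\geq j_0}\big[\beta(t)F_j(\xi)+\beta(t-2)F_j(\xi-j)\big]\zeta(\xi/\lambda_j),\\
b_1(t,x,\xi)&=\sum_{j\geq j_0}\lambda_j^{-n-1}\beta\big(\lambda_j^{p+1}(t-1)\big)\psi(x)\cos(jx)\,\zeta(\xi/\lambda_j).
\end{align*}
The cut-off functions in $\xi$ have disjoint supports, and $b_0\in C([0,3];SG^{2,0})$. Each $SG^{-n,-n}$ seminorm of the $j$-th term of $b_1$ is $O(j^C/\lambda_j)$, uniformly in $t$. So $b_1\in C([0,3];SG^{-n,-n})$.

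In both cases $\Re a=0$, and so $\xi$ is constant on rays. Choose $j_0$ such that $j^2/4\geq M\log\lambda_j$ for $j\geq j_0$. Then $F_j(\xi)$ and $F_j(\xi-j)$ are never both positive. Hence $B_\gamma\leq M\log\pxi+C$, which is \eqref{crit}. For $a=ib_0$ the propagator is a Fourier multiplier of modulus $e^{B_\gamma}$, so the problem is well posed from $H_s$ to $L^2$.

Now let $a=i(b_0+b_1)$, let $j$ be large and write $\lambda=\lambda_j$. On $[0,1]$ the evolution is a Fourier multiplier, and at $t=1$ its modulus is comparable to $\lambda^M$ on $|\xi-\lambda|\leq1$. So there is $g$ with $\|g\|_s\leq C$ whose solution satisfies $u(1)=e^{i\lambda x}\psi$.

On $[1,2]$ we have $b_0=0$. The space of $L^2$ functions with spectrum in $[\lambda/3,3\lambda]$ is invariant, and only the $j$-th term of $b_1$ acts on it. This term vanishes for $t\geq1+\lambda^{-p-1}$, and $a_p=O(\lambda^p)$ on this band. Hence $v(t)=\exp\big(i\int_1^ta_p(\tau,D)d\tau\big)u(t)$ solves
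\[
\partial_tv=\lambda^{-n-1}\beta\big(\lambda^{p+1}(t-1)\big)\big[\psi(x)\cos(jx)\zeta(D/\lambda)+O(\lambda^{-1})\big]v,
\]
where the error is measured in the operator norm. With $\delta=\lambda^{-n-p-2}$, Picard iteration gives
\[
v(2)=e^{i\lambda x}\psi+\delta\,e^{i\lambda x}\cos(jx)\,\psi^2+O_{L^2}(\delta/\lambda+\delta^2).
\]
The part of $v(2)$ with spectrum in $|\xi-\lambda-j|\leq2$ is therefore $\frac\delta2e^{i(\lambda+j)x}\psi^2+o(\delta)$. So the same part of $u(2)$ has norm at least $c\delta$.

On $[2,3]$ the evolution is again a Fourier multiplier, and it multiplies the norm of this part by at least $c\lambda^M$. Thus $\|u(3)\|_{L^2}\geq c\lambda^M\delta=c\lambda$. Letting $j\to\infty$ shows that \eqref{E} fails.
\end{proof}

\begin{Rem}
For the equivalence of (i)--(iv) in Theorem \ref{thS}, assumption \eqref{H1} can be replaced by $|\nabla_\xi a_p|\geq c|\xi|^{p-1}$ for $|\xi|\gg1$. Indeed, by continuity in $t$ we can split $[0,T]$ into finitely many intervals $[T_i,T_{i+1}]$ on which \eqref{H1} holds with $\omega=\pxi^{1-p}\nabla_\xi a_p(T_i,\xi)$. By Lemma \ref{escape}, \eqref{ray} holds on $[0,T]$ if and only if it holds on each of these intervals. The proof of the necessity uses only the existence of solutions satisfying \eqref{E}, so it applies on each interval. For the sufficiency we solve the problem on one interval after the other.
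\end{Rem}

\end{document}
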